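\documentclass[11pt]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\K}{\mathscr{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indist}{\stackrel{d}{\longrightarrow}}
\newcommand{\inprob}{\stackrel{P}{\longrightarrow}}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\GCM}{GCM}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title{Limit laws and domains of attraction for\\ Grenander-type estimators of a monotone function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized Grenander-type estimators of a monotone function are known to converge in distribution at a point where the function grows like a power. We replace this sufficient condition by one that is necessary and sufficient. When the local estimation error of the primitive is asymptotically Brownian, the estimator has a nondegenerate limit law at some rate if and only if the normalized increments of the monotone function converge as one zooms in on the point. We list all laws that can arise under any centering and scaling, and determine the domain of attraction of each. They form a two-parameter family whose boundary includes the uniform law. In particular, the classical cube-root Chernoff limit holds if and only if the function has a positive derivative. These results rest on a distributional approximation that requires no local shape assumption and holds in triangular arrays, and on a small-noise large deviation formula for the slope of a convex minorant. We also determine all limit laws of isotonic regression in triangular arrays, answering a question of Mallick, Sarkar and Kuchibhotla, and construct one regression function that has all of them as subsequential limits. We verify our conditions for monotone density, hazard and regression estimators.
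\end{abstract}

\section{Introduction}

\subsection{Background}

A monotone density, hazard or regression function can be estimated without a tuning parameter by differentiating the greatest convex minorant (GCM) of an estimated primitive. The method goes back to \cite{grenander}. Its pointwise distribution theory began with \cite{rao} and \cite{brunk}, who obtained the rate $n^{1/3}$ and the Chernoff limit at points where the function has a nonzero derivative. \cite{wright} treated functions that grow like an arbitrary power, and \cite{ah06} developed a general scheme that accommodates dependent data.

\cite{wc} introduced the class of \emph{generalized Grenander-type} estimators, in which the minorant is computed after a data-dependent change of the domain. Their Theorem 3 gives the limit law of such an estimator $\theta_n(x)$ of $\theta_0(x)$ under conditions on the estimated primitive and the growth condition
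\begin{equation}\label{eq:power}
|\theta_0(x+u)-\theta_0(x)|\sim \pi_0|u|^\alpha\quad\text{as }u\to0,\qquad 0<\alpha,\pi_0<\infty.
\end{equation}
Their Theorem 4 specializes this to $\alpha=1$ and asymptotically linear primitive estimators, for which the local noise is Brownian. \cite{cjn} amended the switch relation used in this theory and gave a valid bootstrap. For isotonic regression with a smooth regression function, \cite{hk} obtained Berry--Esseen bounds.

Two earlier papers go beyond \eqref{eq:power} and are the closest to ours. \cite{cator} found the local rate of the least-squares and Grenander estimators at any continuity point. In the white noise model, he also derived the limit law for functions that are regularly varying with a finite positive index, under a balance condition between the two sides of $x$. \cite{msk} studied isotonic regression in triangular arrays. They showed that if the rescaled regression functions converge, then so does the estimator, with a limit determined by Brownian motion plus a general convex drift. They posed the characterization of all possible limit laws as an open problem. Related work covers flat stretches \citep{cd,bf}, jumps \citep{ah02} and nearly flat arrays \citep{kr}.

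All of these limit theorems give sufficient conditions. We know of no result in the other direction, even for the Grenander estimator. By contrast, the limit laws of sample quantiles and their domains of attraction have been known since \cite{smirnov}.

\subsection{Contribution and organization of the article}

This article has three aims:
\begin{enumerate}[itemsep=0pt]
\item to approximate the law of a generalized Grenander-type estimator with no assumption on the local shape of $\theta_0$;
\item to decide exactly when a limit law exists, and which laws occur;
\item to show that the required conditions on the noise hold in standard problems, however irregular $\theta_0$ may be at a continuity point.
\end{enumerate}

For the first aim, we normalize the drift so that it always lies in a compact set of extended-valued convex functions. We then show that the law of the slope is continuous on this set. This gives an approximation in Kolmogorov distance that holds whether or not a limit exists (Theorem~\ref{thm:approx}).

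The second aim is met by our main result, Theorem~\ref{thm:main}. Suppose that the local noise is Brownian, that $\theta_0$ is not constant near $x$ and, for simplicity, that the domain is not transformed. Then $r_n[\theta_n(x)-\theta_0(x)]$ has a nondegenerate limit law for some sequence $r_n$ \emph{if and only if}
\[
\lim_{h\downarrow0}\ \frac{\theta_0(x+hv)-\theta_0(x)}{\theta_0(x+h)-\theta_0(x-h)}\quad\text{exists in $[-\infty,\infty]$ for almost every }v.
\]
The limit laws are indexed by an exponent $\alpha\in[0,\infty]$ and a balance parameter $p\in[0,1]$. Condition \eqref{eq:power} gives $p=1/2$. For $0<\alpha<\infty$ the laws are those found by \cite{cator}, so in that range our sufficiency statement extends his result to the general class of estimators. The new content is the converse, the treatment of arbitrary centerings, and the domains of attraction at $\alpha=0$ and $\alpha=\infty$.

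The converse needs a different argument from those used for sums, maxima or quantiles, because no algebraic identity links the laws of the estimator at two sample sizes. We show instead that the law generated by a limiting drift must keep its type when the noise level is lowered. A large deviation formula then recovers the drift from the tails of that single type.

For the third aim, we give conditions for asymptotically linear estimators and check them in three examples. For isotonic regression, we also identify the set of all limit laws in triangular arrays (Theorems~\ref{thm:approx} and~\ref{thm:all}).

Section~\ref{sec:setup} defines the estimators and the examples. Section~\ref{sec:general} contains the general results, Section~\ref{sec:linear} treats asymptotically linear estimators, and Section~\ref{sec:examples} gives the applications. Section~\ref{sec:discussion} states what remains open. All theorems are proved in the Appendix.

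\section{Generalized Grenander-type estimators}\label{sec:setup}

\subsection{Statistical setup and definitions}

For a function $f$ from a set $J\subseteq\R$ to $(-\infty,\infty]$, let $\GCM_J(f)$ be the supremum of the affine functions that lie below $f$ on $J$. We write $S(f)$ for its left derivative at zero. Two random variables are of the same \emph{type} if one has the law of an increasing affine function of the other. Weak convergence and outer probability are as in \cite{vw}, henceforth VW.

Let $\theta_0$ be non-decreasing on a closed interval $I$ of the extended real line. Let $\Phi_0$ be an increasing homeomorphism from $I$ onto $[0,u_0]$, where $u_0<\infty$. We suppose that $\theta_0$ is integrable with respect to $\Phi_0$ and set $\Gamma_0(z):=\int_{\inf I}^z\theta_0\,d\Phi_0$. We are given a bounded estimator $\Gamma_n$ of $\Gamma_0$, a bounded, non-negative, non-decreasing and right-continuous estimator $\Phi_n$ of $\Phi_0$, and an estimator $u_n\le\max\Phi_n$ of $u_0$. With $\Phi_n^-(t):=\inf\{z\in I:\Phi_n(z)\ge t\}$, the generalized Grenander-type estimator is
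\[
\theta_n(x):=\partial_-\GCM_{J_n}(\Gamma_n\circ\Phi_n^-)(\Phi_n(x)).
\]
Here $J_n$ is either $[0,u_n]$, as in \cite{wc}, or $[0,u_n]\cap\Phi_n(I)$, which gives the minorant of the cumulative sum diagram. Our results hold for both choices.

Fix an interior point $x$ of $I$, and put $t_0:=\Phi_0(x)$ and $U_0:=[-t_0,u_0-t_0]$. We measure distance from $x$ on the scale of $\Phi_0$, so that $\Phi_0$ need not be differentiable. For $u\in U_0$, let $x_u:=\Phi_0^{-1}(t_0+u)$ and define
\[
g(u):=\theta_0(x_u)-\theta_0(x),\qquad D_0(u):=\int_0^u g(w)\,dw.
\]
We set $D_0:=\infty$ outside $U_0$. The symmetrized versions of these functions are
\[
\omega(u):=g(u)-g(-u),\qquad \Omega(u):=D_0(u)+D_0(-u).
\]
The convex function $D_0$ is the \emph{drift}. The \emph{noise} is the process
\[
E_n(u):=\Gamma_n(x_u)-\Gamma_n(x)-\theta_0(x)[\Phi_n(x_u)-\Phi_n(x)]-D_0(u),\qquad u\in U_0.
\]
Unless we say otherwise, $\theta_0$ and the law $P_0$ of the data may depend on $n$, while $I$, $\Phi_0$ and $x$ are fixed.

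\subsection{Examples}

\subsubsection*{Example 1: monotone density function}
We observe independent copies of a variable $T$ with non-decreasing density $\theta_0$ on $I=[0,u_0]$. Taking $\Phi_n=\Phi_0$ to be the identity, $\Gamma_n$ the empirical distribution function and $u_n$ the largest observation gives the Grenander estimator.

\subsubsection*{Example 2: monotone hazard function}
An event time $T$ with non-decreasing hazard $\theta_0$ is censored by an independent time $C$. We observe copies of $Y:=T\wedge C$ and $\Delta:=1\{T\le C\}$. Let $I=[0,b]$, where $P_0(Y\ge b)>0$. The transformation $\Phi_0(z):=E_0(Y\wedge z)$ gives $\Gamma_0(z)=P_0(Y\le z,\Delta=1)$. We estimate both functions by sample averages and take $u_n:=\Phi_n(b)$.

\subsubsection*{Example 3: monotone regression function}
We observe copies of $(A,Y)$, and $\theta_0(a):=E_0(Y\mid A=a)$. Let $\Phi_0$ be the distribution function of $A$, so that $\Gamma_0(z)=E_0(Y1\{A\le z\})$. With sample averages for $\Phi_n$ and $\Gamma_n$, $u_n=1$ and $J_n=\Phi_n(I)$, we obtain the isotonic least-squares estimator.

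\section{General results}\label{sec:general}

\subsection{Approximation for an arbitrary monotone function}

Let $\K$ be the set of lower semi-continuous convex functions $D:\R\to[0,\infty]$ that vanish at zero, are finite near zero and are not identically zero. Write $\dom D:=\{D<\infty\}$. We say that $D_n\to D$ in $\K$ if $D_n(v)\to D(v)$ at every $v$ that is not an endpoint of $\dom D$.

We call a process $W$ on $\R$ \emph{admissible} if, almost surely, it is continuous, $W(0)=0$, and
\[
\lim_{|v|\to\infty}\frac{W(v)}{|v|}=0,\qquad \inf_{v>0}W(v)=\inf_{v<0}W(v)=-\infty,\qquad \liminf_{v\to0}\frac{W(v)}{|v|}=-\infty.
\]
Two-sided Brownian motion and fractional Brownian motion are admissible.

Given positive sequences $a_n$ and $h_n$, with $h_n$ bounded, define
\[
D_n(v):=\frac{D_0(h_nv)}{a_nh_n},\qquad W_n(v):=\frac{E_n(h_nv)}{a_nh_n}.
\]
We use the following conditions on the noise and on the transformation:
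\begin{description}[style=multiline,leftmargin=1.2cm]
\item[(A1)] $W_n$ has an extension from $U_0/h_n$ to $\R$ that converges weakly, for the topology of uniform convergence on compact sets, to an admissible process $W$;
\item[(A2)] for each $c>0$,
\[\lim_{K\to\infty}\limsup_{n\to\infty}P_0\Big(\sup_{|v|\ge K,\ h_nv\in U_0}\frac{|W_n(v)|}{|v|+D_n(v)}>c\Big)=0;\]
\item[(A3)] $u_n\inprob u_0$, $\Phi_n(x)\inprob t_0$, and
\[
\sup_{u\in U_0}\frac{|\Phi_n(x_u)-\Phi_n(x)-u|}{h_n+|u|}\inprob0,\qquad \frac{\theta_0(x)}{a_nh_n}\sup_{t\in J_n}\,[\Phi_n(\Phi_n^-(t))-t]\inprob0.
\]
\end{description}
These are analogues of the conditions of \cite{wc}. A bound on the jumps of $\Phi_n$ like the last one appears in \cite{cjn}. Condition (A3) imposes a rate only on the increments of $\Phi_n$, and so it allows bandwidths $h_n$ smaller than $n^{-1/2}$.

\begin{thm}[Convergence in distribution]\label{thm:conv}
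If (A1)--(A3) hold and $D_n\to D$ in $\K$, then
\[a_n^{-1}[\theta_n(x)-\theta_0(x)]\indist S(W+D).\]
\end{thm}

If $|g(u)|\sim\pi|u|^\alpha$, $h_n\to0$ and $a_n=h_n^\alpha$, then $D(v)=\pi|v|^{\alpha+1}/(\alpha+1)$, and the limit has the form found by \cite{wc}.

Theorem~\ref{thm:conv} also covers flat points, which their theorem excludes. Suppose that a fixed $\theta_0$ is constant near $x$, and that $n^{1/2}E_n$ converges weakly in $\ell^\infty(U_0)$ to a continuous process $\mathbb G$ with $\liminf_{u\to0}\mathbb G(u)/|u|=-\infty$. Take $h_n=1$ and $a_n=n^{-1/2}$. Extend each process beyond $U_0$ by its value at the nearest endpoint minus the square root of the distance to that endpoint. Then (A1) and (A2) hold. Under (A3), the limit is the slope at zero of the GCM of $\mathbb G$ over $\{D_0=0\}$, in agreement with \cite{cd} and \cite{bf}.

For the rest of the main text, $W$ is a standard two-sided Brownian motion. For a constant $\kappa>0$, define
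\begin{equation}\label{eq:scales}
\eps_n:=(\kappa/n)^{1/2},\qquad h_n:=\sup\{h>0:\Omega(h)\le\eps_nh^{1/2}\},\qquad a_n:=\eps_nh_n^{-1/2}.
\end{equation}
This is a two-sided version of the rate equations of \cite{cator}. We say that $\theta_n(x)$ is in the \emph{Brownian regime} with constant $\kappa$ if (A1)--(A3) hold for these sequences and this $W$. The definition does not require $D_n$ to converge. By convexity, the choice \eqref{eq:scales} always places $D_n$ in the set
\[
\K_1:=\{D\in\K:\ D(v)+D(-v)\le v\text{ for }0<v<1,\ \ D(v)+D(-v)\ge v\text{ for }v>1\},
\]
which is compact.

\begin{thm}[Approximation in triangular arrays]\label{thm:approx}
Suppose that $\theta_n(x)$ is in the Brownian regime with constant $\kappa$.
\begin{enumerate}[(1),leftmargin=*]
\item It holds that
\[\sup_{y\in\R}\big|P_0(\theta_n(x)-\theta_0(x)\le y)-P(S(\eps_nW+D_0)\le y)\big|\longrightarrow0.\]
\item The sequence $a_n^{-1}[\theta_n(x)-\theta_0(x)]$ is tight, and its subsequential limits have continuous laws. For any constants $r_n>0$ and $b_n$, each nondegenerate subsequential limit of $r_n[\theta_n(x)-b_n]$ is of the type of $S(W+D)$ for some $D\in\K_1$.
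\item For each integer $k\ge1$, let $\theta_{n,k}(x)$ be an estimator with the same $\theta_0$ and $\Phi_0$ that is in the Brownian regime with constant $\kappa/k$. Then $a_n^{-1}[\theta_{n,k}(x)-\theta_0(x)]$ converges in distribution for every $k$ if and only if $D_n$ converges in $\K_1$.
\end{enumerate}
\end{thm}

Part 2 shows that $a_n$ is the exact order of the error. In part 3, $\theta_{n,k}$ is typically the estimator computed from $kn$ observations drawn from the $n$th distribution of the array.

\subsection{Limit laws and their domains of attraction}

We now fix $\theta_0$ and suppose that it is not constant on any neighborhood of $x$. Then $\omega(h)>0$ for small $h>0$, and we may define
\[Q_h(v):=g(hv)/\omega(h).\]
For $\alpha\in[0,\infty)$ and $p\in[0,1]$, let
\[
D_{\alpha,p}(v):=p\,v^{\alpha+1}\quad(v\ge0),\qquad D_{\alpha,p}(v):=(1-p)|v|^{\alpha+1}\quad(v<0).
\]
Let $D_{\infty,p}$ equal $0$ on the real interval with endpoints $-\max\{1,p/(1-p)\}$ and $\max\{1,(1-p)/p\}$, including those that are finite, and equal $\infty$ elsewhere. All these functions belong to $\K_1$. We set
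\[Z_{\alpha,p}:=S(W+D_{\alpha,p}).\]
The variable $Z_{1,1/2}$ is $2^{2/3}$ times a standard Chernoff variable, and $Z_{0,p}$ is uniform on $[p-1,p]$. The variable $Z_{\infty,p}$ is the slope at zero of the GCM of driftless Brownian motion on an interval or a half-line.

For $\alpha<\infty$, we say that $\theta_0$ is \emph{$(\alpha,p)$-regular} at $x$ if, as $h\downarrow0$,
\[
\omega(hv)/\omega(h)\to v^\alpha\ \text{ for all }v>0\qquad\text{and}\qquad g(h)/\omega(h)\to p.
\]
When the first of these holds with $\alpha=0$, $\omega$ is called slowly varying. We say that $\theta_0$ is \emph{$(\infty,p)$-regular} at $x$ if $|Q_h(v)|\to D_{\infty,p}(v)$ at every $v$ that is not an endpoint of $\dom D_{\infty,p}$.

\begin{thm}[Limit laws and domains of attraction]\label{thm:main}
Suppose that $\theta_0$ does not depend on $n$ and is not constant on any neighborhood of $x$, and that $\theta_n(x)$ is in the Brownian regime.
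\begin{enumerate}[(1),leftmargin=*]
\item The following statements are equivalent:
\begin{enumerate}[(a)]
\item $r_n[\theta_n(x)-\theta_0(x)]$ has a nondegenerate limit law for some constants $r_n>0$;
\item $\lim_{h\downarrow0}Q_h(v)$ exists in $[-\infty,\infty]$ for almost every $v\in\R$;
\item $\theta_0$ is $(\alpha,p)$-regular at $x$ for some $(\alpha,p)\in[0,\infty]\times[0,1]$.
\end{enumerate}
When (c) holds, $a_n^{-1}[\theta_n(x)-\theta_0(x)]\indist Z_{\alpha,p}$.
\item If $r_n[\theta_n(x)-b_n]$ has a nondegenerate limit for some constants $r_n>0$ and $b_n$, then this limit is either uniform on an interval or of the type of $Z_{\alpha,p}$ for exactly one $(\alpha,p)\in(0,\infty]\times[0,1]$.
\item For $\alpha\in(0,\infty]$, constants $r_n>0$ and $b_n$ yielding the limit $Z_{\alpha,p}$ exist if and only if $\theta_0$ is $(\alpha,p)$-regular at $x$. Constants yielding a uniform limit exist if and only if $\omega$ is slowly varying. In that case,
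\[[\theta_n(x)-\theta_0(x_{-h_n})]/\omega(h_n)\indist \mathrm{Uniform}[0,1].\]
\end{enumerate}
\end{thm}

Thus the freedom to recenter enlarges a domain of attraction only when $\alpha=0$, where it removes the balance condition. For polynomial rates, Theorem~\ref{thm:main} gives a converse to the distributional theorems of \cite{wc} in the Brownian regime.

\begin{cor}\label{cor:power}
In the setting of Theorem~\ref{thm:main}, suppose that $\Phi_0$ has a finite positive derivative at $x$, and let $0<\alpha<\infty$. Then $n^{\alpha/(2\alpha+1)}[\theta_n(x)-\theta_0(x)]$ has a nondegenerate limit law if and only if the limits
\[\pi_\pm:=\lim_{u\downarrow0}|\theta_0(x\pm u)-\theta_0(x)|/u^\alpha\]
exist, are finite and are not both zero. The limit law is then that of
\[
\left[\frac{\kappa^\alpha(\pi_++\pi_-)}{(\alpha+1)\Phi_0'(x)^\alpha}\right]^{1/(2\alpha+1)}Z_{\alpha,p},\qquad p=\frac{\pi_+}{\pi_++\pi_-},
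\]
and it is symmetric about zero if and only if \eqref{eq:power} holds. In particular, $n^{1/3}[\theta_n(x)-\theta_0(x)]$ converges in distribution to a positive multiple of a Chernoff variable if and only if $\theta_0$ has a finite positive derivative at $x$.
\end{cor}

\section{Refined results for asymptotically linear estimators}\label{sec:linear}

We now give conditions for the Brownian regime. Let $\Pn$ be the empirical law of $n$ independent observations from a fixed law $P$, and suppose that
\[
E_n(u)=(\Pn-P)m_u+R_n(u),\qquad u\in U_0,
\]
where $m_0=0$ and the functions $m_u$ may depend on $n$. Let $M_R$ be an envelope of $\mathscr M_R:=\{m_u:u\in U_0,\ |u|\le R\}$. We assume these classes are suitably measurable. With $h_n$ and $a_n$ as in \eqref{eq:scales}, the conditions are:
\begin{description}[style=multiline,leftmargin=1.2cm]
\item[(B1)] there are constants $C_1$, $C_2$ and $0<\gamma<2$ such that, for all $n$, $R\in(0,u_0]$ and $\eta\in(0,1]$,
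\[\sup_Q\log N(\eta\|M_R\|_{Q,2},\mathscr M_R,L_2(Q))\le C_1\eta^{-\gamma},\qquad PM_R^2\le C_2R,\]
where the first bound may be replaced by the same bound on the $L_2(P)$ bracketing entropy;
\item[(B2)] $P\big[M_{Kh_n}^21\{M_{Kh_n}>\eta(nh_n)^{1/2}\}\big]=o(h_n)$ for all $K,\eta>0$;
\item[(B3)] $h_n^{-1}P(m_{h_nv}-m_{h_nw})^2\to\kappa|v-w|$ uniformly on compact sets, and $Pm_{h_nv}=o(h_n^{1/2})$ for each $v$;
\item[(B4)] $\sup_{u\in U_0}|R_n(u)|/(h_n+|u|)=o_P(a_n)$.
\end{description}
They follow the pattern of \cite{kp} and \cite{wc}, with the bandwidth $n^{-1/3}$ replaced by $h_n$.

\begin{thm}\label{thm:linear}
Under (B1), there is a constant $C$ depending only on $C_1$ and $\gamma$ such that
\begin{equation}\label{eq:weighted}
E\sup_{u\in U_0}\frac{|(\Pn-P)m_u|}{h_n+|u|}\le C\Big(\frac{C_2}{nh_n}\Big)^{1/2}.
\end{equation}
If $h_n\to0$ and (B1)--(B4) and (A3) hold, then $\theta_n(x)$ is in the Brownian regime with constant $\kappa$.
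\end{thm}

\section{Applications of the general theory}\label{sec:examples}

In the three examples, we suppose that $\theta_0$ is fixed, continuous at $x$ and not constant near $x$. Nothing else is assumed about its local shape. Then $h_n\to0$, and for large $n$ we have $a_n=\Omega(h_n)/h_n\le\omega(h_n)\to0$. Hence $nh_n=\kappa/a_n^2\to\infty$.

A family of functions that is pointwise monotone in $u$ has nested subgraphs, so it is a VC class. It remains one after multiplication by a fixed function (VW, Lemma 2.6.18). Such classes, and sums of two of them, have polynomial covering numbers. This gives the entropy bound in (B1) in each case below. We write $\chi_u(t):=1\{t\le u\}-1\{t\le0\}$.

\subsection{Example 1: monotone density function}

Here $m_u=\chi_u(T-x)$, $R_n=0$ and $M_R=1\{|T-x|\le R\}$. Suppose that $\theta_0(x)>0$. Continuity at $x$ gives $PM_R^2=O(R)$ and (B3) with $\kappa=\theta_0(x)$. Condition (B2) holds because $M_R\le1$ and $nh_n\to\infty$, and (A3) is immediate. Theorem~\ref{thm:main} therefore applies to the Grenander estimator.

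\subsection{Example 2: monotone hazard function}

Let $l_u:=Y\wedge x_u-Y\wedge x$, and note that $|l_u-l_w|\le|u-w|/P_0(Y\ge b)$. We have $R_n=0$ and
\[m_u=\Delta[1\{Y\le x_u\}-1\{Y\le x\}]-\theta_0(x)l_u.\]
The increment of the first term between $u$ and $w$ has second moment $|\Gamma_0(x_u)-\Gamma_0(x_w)|$, which is $[\theta_0(x)+o(1)]|u-w|$ as $u,w\to0$. The second term is Lipschitz in $u$, and both terms are bounded. If $\theta_0(x)>0$, then (B1)--(B4) follow with $\kappa=\theta_0(x)$. Condition (A3) follows from continuity of $\Phi_n$ and from \eqref{eq:weighted} applied to $l_u$. Hence Theorem~\ref{thm:main} applies, even if the censoring law has an atom at $x$.

\subsection{Example 3: monotone regression function}\label{sec:reg}

Suppose that $E_0Y^2<\infty$ and that $\sigma_0^2(a):=\mathrm{Var}_0(Y\mid A=a)$ is positive and continuous at $x$. Suppose also that $E_0(|Y|^{2+\delta}\mid A=a)$ is bounded near $x$ for some $\delta>0$. The variable $U:=\Phi_0(A)-t_0$ is uniform on $U_0$, and
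\[m_u=[Y-\theta_0(x)]\chi_u(U),\qquad M_R=|Y-\theta_0(x)|1\{|U|\le R\},\qquad R_n=0.\]
Thus $PM_R^2=O(R)$, the left side of (B2) is $O(h_n(nh_n)^{-\delta/2})$, and (B3) holds with $\kappa=\sigma_0^2(x)$. For (A3), apply \eqref{eq:weighted} to $\chi_u(U)$, and note that the jumps of $\Phi_n$ have size $1/n=o(a_nh_n)$. Theorem~\ref{thm:main} applies, and no design density is needed.

The outcome may also be replaced by an estimate $\hat Y$, such as a doubly robust pseudo-outcome whose nuisance functions are fitted on an independent sample. Then $R_n(u)=\Pn[(\hat Y-Y)\chi_u(U)]$. Applying \eqref{eq:weighted} conditionally on the training sample shows that (B4) holds if
\[\sup_aE_0[(\hat Y-Y)^2\mid A=a]=o_P(1)\quad\text{and}\quad\sup_a|E_0(\hat Y-Y\mid A=a)|=o_P(a_n).\]

The next result shows that no law can be removed from the list in part 2 of Theorem~\ref{thm:approx}. Its first part follows the rescaling construction of \cite{msk}. Its second part is an analogue of Doeblin's universal laws for sums \citep[Section XVII.9]{feller}.

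\begin{thm}[Attainable laws]\label{thm:all}
Let $A$ be uniform on $[0,1]$, let $Y=\theta_0(A)+e$ with $e$ an independent standard normal variable, and let $x=1/2$.
\begin{enumerate}[(1),leftmargin=*]
\item For each $D\in\K_1$, there is a sequence of non-decreasing regression functions for which the isotonic estimator is in the Brownian regime and $n^{1/3}[\theta_n(x)-\theta_0(x)]\indist S(W+D)$.
\item There is a single bounded non-decreasing $\theta_0$, continuous at $x$, for which every $S(W+D)$ with $D\in\K_1$ is a subsequential limit of $a_n^{-1}[\theta_n(x)-\theta_0(x)]$.
\end{enumerate}
\end{thm}

In the Brownian regime, the nondegenerate limit laws of isotonic regression in triangular arrays are therefore exactly the types of $S(W+D)$ with $D\in\K_1$. Together with Theorem~\ref{thm:main} for a fixed function, this answers the question of \cite{msk} for locally Brownian noise, which is the setting they study.

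\subsection{Some local shapes}

The following statements hold in each of the three examples. The formulas for $g$ are only required near zero.
\begin{enumerate}[(i),leftmargin=*]
\item Let $g(u)=u(2+\sin\log|u|)$. This function is increasing and bi-Lipschitz, so the error has exact order $n^{-1/3}$. However, $\omega(2h)/\omega(h)$ has no limit. No centering and scaling produces a nondegenerate limit law.
\item Let $g(u)=\sign(u)/\log(1/|u|)$. Then $\theta_0$ is $(0,1/2)$-regular and $a_n\sim2/\log n$. Whatever the value of $\kappa$, $(\log n)[\theta_n(x)-\theta_0(x)]$ is asymptotically uniform on $[-1,1]$.
\item Let $g(u)=\sign(u)e^{-1/|u|}$. Then $\theta_0$ is $(\infty,1/2)$-regular and $h_n\sim2/\log n$. Hence $\{2n/(\kappa\log n)\}^{1/2}[\theta_n(x)-\theta_0(x)]$ converges to the slope at zero of the GCM of $W$ on $[-1,1]$.
\item Let $g(u)=u$ for $u>0$ and $g(u)=-u^2$ for $u<0$. Then $\theta_0$ is $(1,1)$-regular, the rate is $n^{1/3}$, and the limit is almost surely positive. The steeper side sets the rate, as in \cite{cator}. The error is not tight at the rate $n^{2/5}$ of the flatter side.
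\end{enumerate}

\section{Concluding remarks}\label{sec:discussion}

For a fixed monotone function and locally Brownian noise, we have determined when a generalized Grenander-type estimator has a pointwise limit law, and what that law can be. Two questions remain open.

First, Theorem~\ref{thm:conv} allows any admissible noise, but our converse uses independent increments through Lemma~\ref{lem:ld}. We have not proved a converse for the fractional Brownian limits that arise under long-range dependence.

Second, we know the set of limit laws in triangular arrays, but not whether the law of $S(W+D)$ at a single noise level determines $D$. If it does, then $k=1$ would suffice in part 3 of Theorem~\ref{thm:approx}. Theorem~\ref{thm:main} does not depend on the answer.

\section*{Appendix}

We first collect notation and a few standard facts, then prove six lemmas, and finally prove the theorems.

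For a function $f$, write $f_s(v):=f(v)-sv$. For $D\in\K$, let $\ell_\pm:=\lim_{v\to\pm\infty}D(v)/v$, so that $\ell_-\le0\le\ell_+$ and $\ell_-<\ell_+$. Let $D'$ be the right derivative of $D$, taken to be $+\infty$ from the right endpoint of $\dom D$ onward.

Each $D\in\K$ is continuous on $\dom D$ and monotone on each half-line. Hence convergence in $\K$ is convergence for the metric $\int|\arctan D-\arctan\tilde D|e^{-|v|}dv$. For the same reason, if $D_n\to D$ and $v_n\to v$, then
\begin{equation}\label{eq:epi}
\liminf_n D_n(v_n)\ge D(v),\quad\text{and}\quad D_n(v_n)\to D(v)\text{ if $v$ is not an endpoint of }\dom D.
\end{equation}
By Helly's theorem on each half-line, every sequence in $\K_1$ has a pointwise convergent subsequence. The limit is convex and is bounded by one on $(-1,1)$. Its lower semi-continuous version differs from it only at the endpoints of the domain and belongs to $\K_1$. Thus $\K_1$ is compact.

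If $W$ is Brownian motion, then for all $\eps,h>0$,
\begin{equation}\label{eq:scaling}
S(\eps W+D)\eqd\eps h^{-1/2}\,S\Big(W+\frac{D(h\,\cdot)}{\eps h^{1/2}}\Big).
\end{equation}
We also use the convergence of types theorem \citep[Section VIII.2]{feller}. It states that if $X_n\indist X$ and $A_nX_n+B_n\indist Y$, with $A_n>0$ and both limits nondegenerate, then $A_n\to A>0$, $B_n\to B$ and $Y\eqd AX+B$.

The first lemma is a form of the switch relation of \cite{g85} that needs no semi-continuity.

\begin{lemma}\label{lem:switch}
Let $f$ be finite at some negative and some positive point, and suppose that $m:=\inf f_s>-\infty$. Then the GCM of $f$ is finite near zero, and each of its subgradients $\sigma$ at zero satisfies
\begin{equation}\label{eq:support}
f_s(v)\ge m+(\sigma-s)v\quad\text{for all }v.
\end{equation}
Let $\eta>0$. If $\inf_{v\le\eta}f_s(v)>m$, then $S(f)\le s$. If $\inf_{v\ge-\eta}f_s(v)>m$, then $S(f)\ge s$.
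\end{lemma}

\begin{proof}
The GCM $G$ is convex, lies below $f$, and satisfies $G(v)\ge m+sv$. So it is finite near zero, and $f(v)\ge G(0)+\sigma v\ge m+\sigma v$. If $\sigma>s$, then \eqref{eq:support} gives $\inf_{v\ge\eta}f_s(v)>m$, so $\inf_{v\le\eta}f_s(v)=m$. This proves the first implication, and the second is symmetric.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $W$ be admissible, $D\in\K$, $X:=W+D$ and $S:=S(X)$.
\begin{enumerate}[(1),leftmargin=*]
\item Almost surely, the GCM of $X$ is differentiable at zero and $S\in(\ell_-,\ell_+)$. For each $s\in(\ell_-,\ell_+)$, $X_s$ attains a negative minimum. All its minimizers are positive if and only if $S<s$, and all are negative if and only if $S>s$.
\item If $W$ is a positive multiple of Brownian motion, then $S$ has a continuous law. If in addition $D$ is finite and linear on each half-line, then $S$ is uniform on $[\ell_-,\ell_+]$.
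\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in(\ell_-,\ell_+)$, the function $X_s$ is lower semi-continuous and $\liminf_{|v|\to\infty}X_s(v)/|v|>0$. It therefore attains its minimum $m$ on a nonempty compact set. Since $D(v)=O(|v|)$ near zero, admissibility gives $m<0$, so zero is not a minimizer.

Let $\sigma$ be a subgradient at zero of the GCM $G$ of $X$. If $\sigma\ge\ell_+$, then $W(v)\ge G(0)+\sigma v-D(v)\ge G(0)$ for all $v>0$, which contradicts admissibility. Likewise $\sigma>\ell_-$. By \eqref{eq:support}, the minimizers of $X_s$ are all positive if $\sigma<s$, and all negative if $\sigma>s$. Taking $s$ between two distinct subgradients would give a contradiction, so $\sigma$ is unique.

Conversely, suppose that all minimizers exceed some $\eta>0$. On $(-\infty,\eta]$, the function $[X_s(v)-m]/(1+\eta-v)$ is positive and lower semi-continuous, with a positive lower limit at $-\infty$. It is thus bounded below by some $c>0$. Then $X_s(v)\ge m+c(\eta-v)$ on $\R$, so $G(0)>m$. At a minimizer $v^*>0$ we have $m\ge G(0)+(S-s)v^*$, and hence $S<s$. The case of negative minimizers is symmetric.

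For part 2, note that $S=s$ forces $X_s$ to have minimizers of both signs. A continuous Gaussian process on a $\sigma$-compact metric space whose increments all have positive variance almost surely has at most one minimizer \citep[Lemma 2.6]{kp}. Applying this on $\dom D$ gives $P(S=s)=0$. In the piecewise linear case, $-\inf_{v\ge0}X_s(v)$ and $-\inf_{v\le0}X_s(v)$ are independent exponential variables with rates proportional to $\ell_+-s$ and $s-\ell_-$. The first exceeds the second with probability $(s-\ell_-)/(\ell_+-\ell_-)$, and this is $P(S<s)$.
\end{proof}

Differentiability at zero shows that reflecting $X$ about the origin changes the sign of $S$. We use this to pass from upper to lower tails.

\begin{lemma}\label{lem:cont}
Let $D_n\to D$ in $\K$. Let $W_n$ be processes on $\R$ that satisfy (A1) and (A2), with the supremum in (A2) taken within $\dom D_n$. Suppose that
\[f_n=(W_n+D_n)\circ\tau_n+\rho_n\]
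on a random set $V_n\subseteq\R$, where $\tau_n$ maps $V_n$ into $\dom D_n$. Suppose that $\dist(w,V_n)\inprob0$ for each interior point $w$ of $\dom D$, and that
\[
\delta_n:=\sup_{v\in V_n}\Big\{|\rho_n(v)|+\frac{|v-\tau_n(v)|}{1+|\tau_n(v)|}\Big\}\inprob0.
\]
Then $S(f_n)\indist S(W+D)$. In particular, $S(W+D_n)\indist S(W+D)$.
\end{lemma}

\begin{proof}
By the almost sure representation theorem (VW, Theorem 1.10.4 and Addendum 1.10.5), we may assume that, almost surely, $W_n\to W$ locally uniformly, $\delta_n\to0$, and $\dist(w,V_n)\to0$ for all rational interior points $w$ of $\dom D$. The last statement then holds for all interior points. Let $X:=W+D$ and $S:=S(X)$. Fix $s\in(\ell_-,\ell_+)$, and write $f_{n,s}:=(f_n)_s$ and $m:=\min X_s<0$.

For an interior point $w$, choose $v_n\in V_n$ with $v_n\to w$. Then $\tau_n(v_n)\to w$, and $f_{n,s}(v_n)\to X_s(w)$ by \eqref{eq:epi}. Since $X_s$ is continuous on $\dom D$,
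\begin{equation}\label{eq:upper}
\limsup_n\ \inf f_{n,s}\le m.
\end{equation}

Next choose $c\in(0,1)$ with $(1-c)\ell_-+c<s<(1-c)\ell_+-c$. On each half-line, $D_n(w)/|w|$ is non-decreasing in $|w|$. Hence there is a $K_0\ge1$ such that $(1-c)D_n(w)-sw\ge c|w|$ for all $|w|\ge K_0$ and all large $n$. For $K\ge K_0$, let $F_{n,K}$ be the event that $|W_n(w)|\le\frac c2[|w|+D_n(w)]$ for all $w\in\dom D_n$ with $|w|\ge K$. On this event and for large $n$,
\begin{equation}\label{eq:far}
f_{n,s}(v)\ge\tfrac c2|\tau_n(v)|-\delta_n\{1+|s|(1+|\tau_n(v)|)\}\ge0\quad\text{whenever }|\tau_n(v)|\ge K.
\end{equation}
On the rest of $V_n$, $f_{n,s}$ is bounded below.

Suppose that $S<s$. By Lemma~\ref{lem:limit}, there is an $\eta>0$ with $m':=\inf_{w\le\eta}X_s(w)>m$. Consider points $v_n\le\eta$ of $V_n$ with $|\tau_n(v_n)|\le K$. Every limit point of $\tau_n(v_n)$ is at most $\eta$, so \eqref{eq:epi} gives $\liminf f_{n,s}(v_n)\ge m'$. Together with \eqref{eq:upper} and \eqref{eq:far}, this shows that for all large $n$, on $F_{n,K}$,
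\[\inf_{v\le\eta}f_{n,s}(v)>\inf f_{n,s}>-\infty.\]
Lemma~\ref{lem:switch} then gives $S(f_n)\le s$. Therefore
\[\limsup_nP(S<s<S(f_n))\le\limsup_nP(F_{n,K}^c),\]
and the right side tends to zero as $K\to\infty$ by (A2). In the same way, $P(S(f_n)<s<S)\to0$. Since $S\in(\ell_-,\ell_+)$ almost surely and $s$ is arbitrary in this interval, $S(f_n)\to S$ in probability.

For the last statement, take $W_n=W$, $V_n=\dom D_n$, $\rho_n=0$ and $\tau_n$ the identity. Condition (A2) holds because $W(v)/|v|\to0$ as $|v|\to\infty$.
\end{proof}

In the next two lemmas, $W$ is standard Brownian motion. For $D\in\K$ and $s,y>0$, define
\begin{equation}\label{eq:rate}
L_+(y):=\mathrm{Leb}\{v>0:D'(v)<y\},\qquad
\Lambda_+(s):=\frac12\int_0^\infty[s-D'(v)]_+^2\,dv=\int_0^s(s-y)L_+(y)\,dy.
\end{equation}
Define $L_-$ and $\Lambda_-$ in the same way from $v\mapsto D(-v)$. The function $L_+$ is non-decreasing and left-continuous, and it is infinite beyond $\ell_+$. It determines $D$ on $[0,\infty)$, and on $(0,\ell_+)$ it is recovered by differentiating $\Lambda_+$ twice.

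\begin{lemma}\label{lem:ld}
For $D\in\K$ and $0<s<\ell_+$, we have $P(S(\eps W+D)>s)\le2\exp\{-\Lambda_+(s)/\eps^2\}$ for all $\eps>0$, and
\[\lim_{\eps\downarrow0}\,-\eps^2\log P(S(\eps W+D)>s)=\Lambda_+(s)<\infty.\]
\end{lemma}

For $D(v)=v^2$ we get $\Lambda_+(s)=s^3/12$. This agrees with the Chernoff tail found by \cite{g89}, and a related variational problem appears in \cite{dww}. The comparison with an exponential variable in the proof below is also used by \cite{cator}.

\begin{proof}
Let $T:=\inf\{v\ge0:D'(v)\ge s\}$, which is finite. The function $w:=(s-D')_+$ on $[0,\infty)$ is non-increasing and right-continuous, is at most $s$, and vanishes on $[T,\infty)$. So $w(v)=\mu((v,T])$ for a measure $\mu$ on $(0,T]$ of mass at most $s$. The variable $N:=\sup_{v\le0}\{sv-\eps W(v)\}$ is exponential with rate $2s/\eps^2$.

If $S(\eps W+D)>s$, then $(\eps W+D)_s$ attains its minimum on the negative half-line. Since $D\ge0$, this minimum is at least $-N$. Therefore
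\[\eps W(v)+N\ge sv-D(v)=\int_0^vw\qquad\text{for }0\le v\le T.\]
Integrating with respect to $\mu$ gives $\eps\xi+sN\ge\int w^2=2\Lambda_+(s)$. Here $\xi:=\int_0^Tw\,dW$ is centered normal with variance $2\Lambda_+(s)$ and is independent of $N$. By Markov's inequality, this event has probability at most
\[e^{-2\Lambda_+(s)/\eps^2}\,Ee^{\xi/\eps}\,Ee^{sN/\eps^2}=2e^{-\Lambda_+(s)/\eps^2}.\]

For the lower bound, take $\eta>0$ such that $s+2\eta<\ell_+$ and $-\eta$ is interior to $\dom D$. Let
\[\dot q:=(s+2\eta-D')_+1_{[-\eta,\infty)},\qquad q(v):=\int_0^v\dot q,\qquad f:=\eps W+q+D.\]
The function $\dot q$ is bounded and has compact support. For $v\ge-\eta$,
\[f_{s+\eta}(v)-f_{s+\eta}(-\eta)\ge\eta(v+\eta)+\eps[W(v)-W(-\eta)].\]
The variable $\sup_{v\ge-\eta/2}|W(v)-W(-\eta)|/(v+\eta)$ is finite. So with probability tending to one as $\eps\downarrow0$, the right side is at least $\eta^2/4$ for all $v\ge-\eta/2$. On this event, Lemma~\ref{lem:switch} gives $S(f)\ge s+\eta$. By the Cameron--Martin formula, for small $\eps$,
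\[
P(S(\eps W+D)>s)=E\Big[1\{S(f)>s\}\exp\Big(-\frac1\eps\int\dot q\,dW-\frac{\|\dot q\|_2^2}{2\eps^2}\Big)\Big]\ge\frac14\exp\Big(-\frac{\|\dot q\|_2^2}{2\eps^2}\Big).
\]
The inequality follows by restricting to $\{\int\dot q\,dW\le0\}$, which has probability at least $1/2$. Finally, $\|\dot q\|_2^2/2\to\Lambda_+(s)$ as $\eta\downarrow0$ by dominated convergence.
\end{proof}

The next lemma is the key step of the converse.

\begin{lemma}\label{lem:rigid}
Let $Z$ be nondegenerate. Let $\K(Z)$ be the set of $D\in\K_1$ such that $S(k^{-1/2}W+D)$ is of the type of $Z$ for every integer $k\ge1$.
\begin{enumerate}[(1),leftmargin=*]
\item If $Z$ is bounded, then $\K(Z)\subseteq\{D_{0,p}:p\in[0,1]\}$.
\item If $Z$ is unbounded, then $\K(Z)$ is empty or consists of one function $D_{\alpha,p}$ with $\alpha\in(0,\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\in\K(Z)$, and write $S_k:=S(k^{-1/2}W+D)\eqd A_kZ+B_k$ with $A_k>0$. We consider two cases, and show that $Z$ is bounded in the first and unbounded in the second.

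\emph{Case 1: $D'(0-)<D'(0)$.} By \eqref{eq:scaling}, $S_k\eqd S(W+kD(\cdot/k))$. By Lemmas~\ref{lem:limit} and~\ref{lem:cont}, $S_k$ converges in law to the uniform distribution on $[D'(0-),D'(0)]$. By convergence of types, $Z$ is uniform. Each $S_k$ is then uniform, on an interval whose endpoints tend to $D'(0-)$ and $D'(0)$. For $s>D'(0)$ we thus have $P(S_k>s)=0$ for large $k$, and Lemma~\ref{lem:ld} forces $s\ge\ell_+$. Hence $\ell_+=D'(0)$, and similarly $\ell_-=D'(0-)$. So $D$ is linear on each half-line, which means that $D=D_{0,p}$ for some $p$.

\emph{Case 2: $D'(0-)=D'(0)=0$.} Now $\Lambda_\pm(s)>0$ for all $s>0$. Lemma~\ref{lem:ld} and the bounds $\ell_-<S_k<\ell_+$ give $S_k\inprob0$. Subtracting an independent copy shows that $A_k\to0$, and then $B_k\to0$.

If $\ell_+=0$, then $D=0$ on $[0,\infty)$ and $S_k<0$, so $Z$ is bounded above. Suppose instead that $\ell_+>0$. For $0<s<\ell_+$, Lemma~\ref{lem:ld} gives $P(A_kZ+B_k>s)>0$ for large $k$. Thus $Z$ is unbounded above, and since $S_1<\ell_+$, we must have $\ell_+=\infty$.

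Continuing with $\ell_+=\infty$, let $H_+(z):=-\log P(Z>z)$. By Lemma~\ref{lem:ld},
\[k^{-1}H_+((s-B_k)/A_k)\to\Lambda_+(s)\qquad\text{for all }s>0.\]
Since $B_k\to0$, $H_+$ is monotone and $\Lambda_+$ is continuous, we also have $k^{-1}H_+(s/A_k)\to\Lambda_+(s)$. We now use a classical argument from regular variation \citep[Section VIII.8]{feller}. For large $z$, let $k(z)$ be the largest $k$ with $1/A_k\le z$. Then $k(z)\to\infty$ and $1/A_{k(z)}\le z<1/A_{k(z)+1}$. By monotonicity,
\begin{equation}\label{eq:tails}
H_+(sz)/k(z)\to\Lambda_+(s)\qquad\text{as }z\to\infty,\text{ for all }s>0.
\end{equation}
Hence $\Lambda_+(s)/\Lambda_+(1)=\lim_{z\to\infty}H_+(sz)/H_+(z)$. This function of $s$ is continuous and multiplicative, so it is a power, and its exponent depends only on the law of $Z$. By \eqref{eq:rate},
\[L_+(y)=c_+y^\beta\qquad\text{for all }y>0,\]
where $0<c_+<\infty$ and $\beta$ depends only on the law of $Z$. Since $L_+$ is non-decreasing, $\beta\ge0$. When $\ell_+=0$, we set $c_+:=\infty$.

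The same reasoning applies to the lower tail, with $H_-(z):=-\log P(Z<-z)$ and the same index $k(z)$. It gives a constant $c_-$. At least one of $\ell_\pm$ is nonzero, so $Z$ is unbounded. If both are nonzero, then \eqref{eq:tails} and its analogue give
\[\Lambda_+(s)/\Lambda_-(s)=\lim_{z\to\infty}H_+(z)/H_-(z)\qquad\text{for every }s>0.\]
The two exponents then agree, and this limit equals $c_+/c_-$. If only one is nonzero, then $c_+/c_-$ is $0$ or $\infty$, according to the side on which $Z$ is unbounded. In all cases, the law of $Z$ determines $\beta$ and $c_+/c_-\in[0,\infty]$.

If $\beta>0$, then $|D'(\pm v)|=(v/c_\pm)^{1/\beta}$ for $v>0$. If $\beta=0$, then $D$ is zero between $-c_-$ and $c_+$ and infinite elsewhere. So the law of $Z$ determines $D$ up to a dilation of its argument. Exactly one dilation belongs to $\K_1$, and it has the form $D_{\alpha,p}$ with $\alpha=1/\beta\in(0,\infty]$.
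\end{proof}

The last lemma translates statements about the drift into statements about $\theta_0$. For small $h>0$, let $D^{[h]}(v):=D_0(hv)/\Omega(h)$, which belongs to $\K_1$.

\begin{lemma}\label{lem:zoom}
Let $\theta_0$ be fixed and not constant on any neighborhood of $x$, and let $h_n$ and $a_n$ be as in \eqref{eq:scales}.
\begin{enumerate}[(1),leftmargin=*]
\item We have $h_n\to0$ and $h_{n+1}/h_n\to1$. The limit points of $D_n$ as $n\to\infty$ are those of $D^{[h]}$ as $h\downarrow0$.
\item $D^{[h]}\to D_{\alpha,p}$ if and only if $\theta_0$ is $(\alpha,p)$-regular at $x$.
\item All limit points of $D^{[h]}$ have the form $D_{0,p}$ if and only if $\omega$ is slowly varying.
\item Statements (b) and (c) of Theorem~\ref{thm:main} are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For small $h>0$, $\Omega$ is positive and continuous and $\Omega(h)/h$ is non-decreasing. So $h_n\downarrow0$, and for large $n$ we have $\Omega(h_n)=\eps_nh_n^{1/2}=a_nh_n$ and $D_n=D^{[h_n]}$. The inequality $\Omega(h_{n+1})/h_{n+1}\le\Omega(h_n)/h_n$ reads $h_{n+1}/h_n\ge n/(n+1)$. Hence $h/h_n\to1$ and $\Omega(h)/\Omega(h_n)\to1$ uniformly over $h\in[h_{n+1},h_n]$. The claim follows from \eqref{eq:epi}.

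(2) Suppose first that $\alpha<\infty$. Regularity is equivalent to $Q_h(v)\to D_{\alpha,p}'(v)/(\alpha+1)$ for all $v\ne0$. If it holds, bounded convergence gives
\[\frac{D_0(hv)}{h\omega(h)}=\int_0^vQ_h\to \frac{D_{\alpha,p}(v)}{\alpha+1},\]
and so $D^{[h]}\to D_{\alpha,p}$. Conversely, subgradients of convergent convex functions converge wherever the limit is differentiable. Thus $D^{[h]}\to D_{\alpha,p}$ implies
\begin{equation}\label{eq:deriv}
hg(hv)/\Omega(h)\to D_{\alpha,p}'(v)\qquad\text{for all }v\ne0.
\end{equation}
Taking $v=\pm1$ gives $h\omega(h)/\Omega(h)\to\alpha+1$, and regularity follows.

Now let $\alpha=\infty$. For $\lambda>1$, monotonicity of $g$ gives $D_0(u)\le|ug(u)|\le D_0(\lambda u)/(\lambda-1)$. Applying this to the numerator and the denominator of $Q_h$ gives
\[(\lambda-1)D^{[\lambda h]}(v/\lambda)\le|vQ_h(v)|\le D^{[h]}(\lambda v)/(\lambda-1).\]
Since $D_{\infty,p}$ takes only the values $0$ and $\infty$, both implications follow by choosing $\lambda$ close to one.

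(3) Two convex functions whose sum is linear are both linear. So the functions $D_{0,p}$ are exactly the $D\in\K_1$ with $D(v)+D(-v)=|v|$. By compactness, all limit points have this form if and only if $\Omega(hv)/\Omega(h)\to v$ for all $v>0$. Since $\Omega$ is the primitive of $\omega$, the argument for $\alpha<\infty$ in part 2 shows that this is equivalent to slow variation of $\omega$.

(4) Clearly (c) implies (b). Assume (b). Then $\omega(hv)/\omega(h)=|Q_h(v)|+|Q_h(-v)|$ has a limit in $[0,\infty]$ for almost every $v>0$. The points at which this ratio has a finite positive limit form a multiplicative group.

Suppose that this group contains some $v_0>1$. By monotonicity it contains almost all of $(1,v_0)$, and so it is all of $(0,\infty)$. The limit is monotone and multiplicative, hence equal to $v^\alpha$ for some $\alpha\in[0,\infty)$. Choose $v>0$ at which $Q_h(v)$ converges. Then $g(hv)/\omega(hv)=Q_h(v)\omega(h)/\omega(hv)$ converges to some $p\in[0,1]$, and $\theta_0$ is $(\alpha,p)$-regular.

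Otherwise, $\omega(hv)/\omega(h)$ tends to $\infty$ for all $v>1$, and hence to $0$ for all $v\in(0,1)$. For $0<v<w$,
\[Q_h(v)=Q_{hv/w}(w)\,\omega(hv/w)/\omega(h).\]
A finite limit at $w$ thus forces the limit $0$ at $v$. So there is a $c_+\in[0,\infty]$ such that $Q_h\to0$ on $(0,c_+)$ and $Q_h\to\infty$ on $(c_+,\infty)$. There is a similar threshold $c_-$ for $|Q_h(-v)|$. The behavior of $\omega(hv)/\omega(h)$ shows that $\min(c_-,c_+)=1$, so $\theta_0$ is $(\infty,p)$-regular for some $p$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:conv}]
Let $t_n:=\Phi_n(x)$ and $V_n:=(J_n-t_n)/h_n$. For $v\in V_n$, put $z:=\Phi_n^-(t_n+h_nv)$ and define
\[
f_n(v):=\frac{\Gamma_n(z)-\Gamma_n(x)-\theta_0(x)h_nv}{a_nh_n},\quad
\tau_n(v):=\frac{\Phi_0(z)-t_0}{h_n},\quad
\rho_n(v):=\frac{\theta_0(x)[\Phi_n(z)-t_n-h_nv]}{a_nh_n}.
\]
Then $f_n=(W_n+D_n)\circ\tau_n+\rho_n$ and $S(f_n)=a_n^{-1}[\theta_n(x)-\theta_0(x)]$. By (A3), $\sup|\rho_n|\inprob0$. We check the other two conditions of Lemma~\ref{lem:cont}.

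For $w\in U_0/h_n$, let $\phi_n(w):=[\Phi_n(x_{h_nw})-t_n]/h_n$. By (A3), there are variables $\zeta_n\inprob0$ such that $|t_n/t_0-1|\le\zeta_n$ and $|\phi_n(w)-w|\le\zeta_n(1+|w|)$ for all such $w$. The point $\tau:=\tau_n(v)$ is the smallest $w$ with $\phi_n(w)\ge v$, so
\[v\le\phi_n(\tau)\le\tau+\zeta_n(1+|\tau|).\]
If $\tau>-t_0/h_n$, then $v\ge\phi_n(\tau-)\ge\tau-\zeta_n(1+|\tau|)$. If $\tau=-t_0/h_n$, then $v\ge-t_n/h_n\ge\tau-\zeta_n|\tau|$. Thus $\delta_n\inprob0$.

Let $w$ be interior to $\dom D$. There is a $c>0$ such that $(1+c)h_nw\in U_0$ for all large $n$. Hence
\[0\le t_n+h_n\phi_n(w)=\Phi_n(x_{h_nw})\le t_0+(u_0-t_0)/(1+c)+o_P(1).\]
Since $u_n\inprob u_0$, we have $\phi_n(w)\in V_n$ with probability tending to one, for either choice of $J_n$. As $\phi_n(w)\inprob w$, Lemma~\ref{lem:cont} applies.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:approx}]
By Brownian scaling, for each $k\ge1$,
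\begin{equation}\label{eq:k}
S(k^{-1/2}\eps_nW+D_0)\eqd a_nS(k^{-1/2}W+D_n).
\end{equation}
Every subsequence has a further subsequence along which $D_n\to D$ for some $D\in\K_1$. Along it, $a_n^{-1}[\theta_n(x)-\theta_0(x)]$ and $S(W+D_n)$ both converge in law to $S(W+D)$, by Theorem~\ref{thm:conv} and Lemma~\ref{lem:cont}. This law is continuous by Lemma~\ref{lem:limit}, so both distribution functions converge uniformly. With \eqref{eq:k} for $k=1$, this proves part 1. Part 2 follows from the same argument and convergence of types.

For part 3, apply part 1 to $\theta_{n,k}$ and use \eqref{eq:k}. This shows that $a_n^{-1}[\theta_{n,k}(x)-\theta_0(x)]$ converges in law if and only if $S(k^{-1/2}W+D_n)$ does. If $D_n$ converges, Lemma~\ref{lem:cont} gives convergence for each $k$. Conversely, if there is convergence for each $k$, then all limit points $D$ of $D_n$ give the same laws for $S_k:=S(k^{-1/2}W+D)$.

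These laws determine $D$. By Lemmas~\ref{lem:limit} and~\ref{lem:ld}, $(0,\ell_+)$ is the set of $s>0$ such that $P(S_k>s)>0$ for some $k$. On this set, $\Lambda_+(s)=\lim_k-k^{-1}\log P(S_k>s)$. This determines $L_+$, and $L_-$ is determined in the same way. So $D_n$ has only one limit point, and it converges by compactness.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
Statements (b) and (c) are equivalent by Lemma~\ref{lem:zoom}.

\emph{Sufficiency.} If $\theta_0$ is $(\alpha,p)$-regular, then $D_n\to D_{\alpha,p}$ by Lemma~\ref{lem:zoom}. Theorem~\ref{thm:conv} gives the limit $Z_{\alpha,p}$, which is nondegenerate by Lemma~\ref{lem:limit}.

If $\omega$ is slowly varying, every subsequence has a further subsequence along which $D_n\to D_{0,p}$ for some $p$. Along it, $a_n^{-1}[\theta_n(x)-\theta_0(x)]$ is asymptotically uniform on $[p-1,p]$. As in \eqref{eq:deriv}, $g(-h_n)/a_n\to p-1$ and $\omega(h_n)/a_n\to1$. So $[\theta_n(x)-\theta_0(x_{-h_n})]/\omega(h_n)$ is asymptotically uniform on $[0,1]$. This limit does not depend on the subsequence.

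\emph{Necessity.} Suppose that $r_n[\theta_n(x)-b_n]\indist Z$, where $Z$ is nondegenerate. By part 1 of Theorem~\ref{thm:approx},
\[r_n[S(\eps_nW+D_0)+\theta_0(x)-b_n]\indist Z.\]
Fix $k$ and replace $n$ by $kn$. Since $D_0$ does not depend on $n$ and $\eps_{kn}=k^{-1/2}\eps_n$, \eqref{eq:k} gives
\[r_{kn}a_nS(k^{-1/2}W+D_n)+r_{kn}[\theta_0(x)-b_{kn}]\indist Z.\]
Let $D$ be a limit point of $D_n$. Along a subsequence, $S(k^{-1/2}W+D_n)$ converges in law to the nondegenerate variable $S(k^{-1/2}W+D)$. By convergence of types, this variable is of the type of $Z$. Since $k$ is arbitrary, every limit point of $D_n$ belongs to $\K(Z)$.

If $Z$ is unbounded, Lemma~\ref{lem:rigid} and compactness show that $D_n\to D_{\alpha,p}$ for some $\alpha>0$ and $p$. Then $Z$ is of the type of $Z_{\alpha,p}$, and $\theta_0$ is $(\alpha,p)$-regular by Lemma~\ref{lem:zoom}.

If $Z$ is bounded, every limit point has the form $D_{0,p}$. Then $Z$ is uniform, and $\omega$ is slowly varying by Lemma~\ref{lem:zoom}. If moreover $b_n=\theta_0(x)$, convergence of types with $k=1$ gives $Z\eqd cZ_{0,p}$ for some $c>0$, so that $p=P(Z>0)$. The limit point is then unique, and $\theta_0$ is $(0,p)$-regular. This proves that (a) implies (c).

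\emph{Distinctness of the types.} By \eqref{eq:scaling}, with $h=\eps^{2/(2\alpha+1)}$ if $\alpha<\infty$ and $h=1$ if $\alpha=\infty$, we have $D_{\alpha,p}\in\K(Z_{\alpha,p})$. For $\alpha>0$, part 1 of Lemma~\ref{lem:rigid} shows that $Z_{\alpha,p}$ is unbounded, and part 2 shows that its type determines $(\alpha,p)$. This completes the proof of parts 2 and 3.
\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor:power}]
Since $x_u-x\sim u/\Phi_0'(x)$, the limits $\pi_\pm$ exist if and only if $|g(\pm u)|/u^\alpha\to\pi_\pm/\Phi_0'(x)^\alpha$. If they are finite and not both zero, then $\theta_0$ is $(\alpha,p)$-regular with the stated $p$, and $\Omega(h)\sim ch^{\alpha+1}$ with $c=(\pi_++\pi_-)/[(\alpha+1)\Phi_0'(x)^\alpha]$. Thus $a_n\sim(c\kappa^\alpha n^{-\alpha})^{1/(2\alpha+1)}$, and Theorem~\ref{thm:main} gives the stated limit.

Conversely, suppose that a nondegenerate limit exists at this rate. By Theorem~\ref{thm:main}, $\theta_0$ is $(\alpha',p)$-regular for some $(\alpha',p)$. By convergence of types, $n^{\alpha/(2\alpha+1)}a_n$ has a finite positive limit. Since $h_n=\kappa/(na_n^2)$ and $\Omega(h_n)=a_nh_n$, so does $\Omega(h_n)/h_n^{\alpha+1}$. As $h_{n+1}/h_n\to1$, we get $\Omega(h)\sim ch^{\alpha+1}$ for some $c>0$. Hence $\alpha'=\alpha$, and \eqref{eq:deriv} at $v=\pm1$ shows that $\pi_\pm$ exist, are finite and are not both zero.

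Finally, $-Z_{\alpha,p}\eqd Z_{\alpha,1-p}$. Since the types are distinct, $Z_{\alpha,p}$ is symmetric if and only if $p=1/2$. The statement about the Chernoff law is the case $\alpha=1$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:linear}]
Theorems 2.14.1 and 2.14.2 of VW bound the expected supremum of an empirical process by a constant times the entropy integral times the $L_2(P)$ norm of the envelope. Under (B1), they give
\[E\sup_{|u|\le R}|(\Pn-P)m_u|\le C'(C_2R/n)^{1/2}\qquad\text{for all }R>0.\]
Summing over the shells $2^jKh_n\le|u|\le2^{j+1}Kh_n$, $j\ge0$, we obtain
\begin{equation}\label{eq:shell}
E\sup_{|u|\ge Kh_n}\frac{|(\Pn-P)m_u|}{|u|}\le C''\Big(\frac{C_2}{Knh_n}\Big)^{1/2}.
\end{equation}
These two bounds, with $R=h_n$ and $K=1$, give \eqref{eq:weighted}.

By (B4), the remainder contributes at most $o_P(1)(1+|v|)$ to $|W_n(v)|$, uniformly in $v$. Since $a_n=\{\kappa/(nh_n)\}^{1/2}$, (A2) follows from \eqref{eq:shell} and Markov's inequality.

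The linear part of $W_n(v)$ is $n^{1/2}(\Pn-P)\varphi_{n,v}$, where $\varphi_{n,v}:=(\kappa h_n)^{-1/2}m_{h_nv}$. As $h_n\to0$, it is defined on $[-K,K]$ for large $n$, with envelope $F_n:=(\kappa h_n)^{-1/2}M_{Kh_n}$. Conditions (B1) and (B2) give $PF_n^2=O(1)$ and $PF_n^21\{F_n>\eta n^{1/2}\}\to0$ for all $\eta>0$. For any $\eta_n\downarrow0$, (B3) gives $\sup_{|v-w|<\eta_n}P(\varphi_{n,v}-\varphi_{n,w})^2\to0$ on $[-K,K]$, and (B1) shows that the entropy integral over $(0,\eta_n)$ tends to zero. By (B3) and $m_0=0$, the covariances converge to those of $W$. These are the hypotheses of Theorems 2.11.22 and 2.11.23 of VW, which give weak convergence to $W$ in $\ell^\infty[-K,K]$. This proves (A1).
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:all}]
Let $\K_*$ consist of the finite $C\in\K_1$ such that $c\le|C'|\le1/c$ away from zero, for some $c\in(0,1]$. In this proof we redefine $C'(0):=0$. We first show that $\K_*$ is dense in $\K_1$. Given $D\in\K_1$, the convex functions
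\[\tilde C_j(v):=\inf_w\{D(w)+j|v-w|\}+|v|/j\]
converge to $D$, and their slopes lie between $1/j$ and $j+1/j$ in absolute value. The solution $\lambda_j>0$ of $\tilde C_j(\lambda)+\tilde C_j(-\lambda)=1$ tends to one. So the functions $\tilde C_j(\lambda_j\,\cdot)$ belong to $\K_*$ and converge to $D$.

For part 1, choose $C_n\in\K_*$ converging to $D$ so slowly that $\sup|C_n'|\le n^{1/6}$ for large $n$. Set
\[\theta_0(\tfrac12+u):=n^{-1/3}C_n'(n^{1/3}u).\]
With $\kappa=1$, we get $h_n=a_n=n^{-1/3}$ for large $n$, and $D_n(v)=C_n(v)$ for $|v|\le n^{1/3}/2$. Thus $D_n\to D$. Let $P$ be the law of $(U,e)$, where $U=A-1/2$, and let $m_u=[e+g(U)]\chi_u(U)$. Since $\sup|g|\to0$, conditions (B1)--(B4) and (A3) hold as in Section~\ref{sec:reg}. Theorems~\ref{thm:linear} and~\ref{thm:conv} give the claim.

For part 2, let $C_2,C_3,\ldots$ list each member of a countable dense subset of $\K_*$ infinitely often. Attach a constant $c$ as above to each member, and let $c_j$ be the constant of $C_j$. Define
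\[k_2:=\tfrac14,\quad k_{j+1}:=\frac{k_j}{j(j+1)},\qquad y_2:=1,\quad y_{j+1}:=\tfrac12y_jc_jc_{j+1}.\]
The sets $\{k_j/j<|u|\le jk_j\}$, $j\ge2$, partition $\{0<|u|\le1/2\}$. On the $j$th set, put $g(u):=y_jC_j'(u/k_j)$. Let $g(0):=0$ and $\theta_0(\tfrac12+u):=g(u)$.

On the $j$th set we have $y_jc_j\le|g|\le y_j/c_j$, and $y_{j+1}/c_{j+1}=y_jc_j/2$. Hence $g$ is bounded, non-decreasing and continuous at zero. It also follows that
\[\Big|\frac{D_0(k_jv)}{k_jy_j}-C_j(v)\Big|\le\frac1{jc_j}\qquad\text{for }|v|\le j.\]
Indeed, the derivatives of the two functions agree almost everywhere on $1/j<|v|\le j$, and on $|v|\le1/j$ they have the same sign and are bounded by $1/c_j$.

Let $C$ be a member of the dense subset. Since $C(1)+C(-1)=1$, we get $D^{[k_j]}\to C$ along the indices with $C_j=C$. The set of limit points is closed, so by Lemma~\ref{lem:zoom} every $D\in\K_1$ is a limit point of $D_n$. The estimator is in the Brownian regime by Section~\ref{sec:reg}, and Theorem~\ref{thm:conv} applied along subsequences completes the proof.
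\end{proof}

\end{document}
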